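\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[body={15.5cm,22cm}]{geometry}
\allowdisplaybreaks[3]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\g{{\mathfrak g}}
\def\hh{{\mathfrak h}}
\def\n{{\mathfrak n}}
\def\z{{\mathfrak z}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\C{{\mathcal C}}
\def\F{{\mathcal F}}
\def\N{{\mathcal N}}
\def\Oc{{\mathcal O}}
\def\Pc{{\mathcal P}}
\def\Qc{{\mathcal Q}}
\def\R{{\mathcal R}}
\def\Sc{{\mathcal S}}
\def\Z{{\mathcal Z}}
\def\D{{\mathbb D}}
\def\CC{{\mathbb C}}
\def\Ib{{\mathbf I}}
\def\Jb{{\mathbf J}}
\def\Lb{{\mathbf L}}
\def\Aev{\A^{\mathrm{ev}}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Frac}{Frac}

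\begin{document}
\title{Quantum Yang-Baxter maps for Kac-Moody algebras and their rationality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Conjugation by the universal R-matrix defines a quantum Yang-Baxter map on the tensor square of a quantum algebra. For $U_q(gl(n))$ with one particular Cartan twist, Tsuboi expressed this map by quasi-determinants. We give a closed formula for the map for every indecomposable symmetrizable Kac-Moody algebra and every Cartan twist, in terms of commuting principal minors. We then determine all elements whose image is polynomial and all elements whose image is rational. In finite type, rationality is decided by a parity condition. This classifies the twists for which the map is birational, and shows that the square roots in the untwisted map can be avoided only in rank one. In affine and indefinite type, the elements with a rational image are generated by the coproducts and the central Cartan elements. In that case the principal minors are algebraically independent over the skew field generated by the tensor square, and no twist admits a formula by quasi-determinants of finite matrices.
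\end{abstract}
Keywords: Yang-Baxter map, universal R-matrix, Kac-Moody algebra, quantum minor, Cartan twist, skew field

\section{Introduction}
A Yang-Baxter map \cite{Dr92,Ves03} is a map $\R$ of a Cartesian square into itself such that
\begin{align}
\R_{12}\circ\R_{13}\circ\R_{23}=\R_{23}\circ\R_{13}\circ\R_{12}
\label{SYBE}
\end{align}
on the Cartesian cube. Quantum groups supply non-commutative examples. If $R$ is the universal R-matrix of $U=U_q(\g)$, then
\begin{align}
\R(z)=RzR^{-1},\qquad z\in U\otimes U,
\label{map}
\end{align}
satisfies \eqref{SYBE}. Bazhanov and Sergeev \cite{BS15} proposed to use \eqref{map} as the local evolution rule of an integrable lattice system. They carried this out for $sl(2)$, where the explicit map goes back to \cite{KR04}. Since $R$ is an infinite series, $\R(z)$ is a priori an infinite series as well. For equations of motion one wants a rational expression in the generators.

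The L-operators of the two tensor factors and their images $\widetilde\Lb=\R(\Lb)$ satisfy zero curvature relations \cite{BS15}, among them
\begin{align}
\Lb^{-(1)}\Lb^{+(2)}=\widetilde\Lb^{+(2)}\widetilde\Lb^{-(1)}.
\label{ZC}
\end{align}
For $\g=gl(n)$, Tsuboi \cite{Ts17} solved these relations by the Gauss decomposition of the $n\times n$ matrix $\Jb=\Lb^{-(1)}\Lb^{+(2)}$. His main theorem writes the map in terms of quasi-determinants \cite{GR91}, and hence rationally. It requires a particular twist of $R$ by a Cartan element. Without the twist he found square roots for $n\ge3$, and he did not decide whether they can be removed.

For other algebras the following is known. The classical map is a refactorization in the dual Poisson group \cite{WX92}. In finite type, Reshetikhin \cite{Re95} and Gavarini \cite{Ga97} specialized \eqref{map} to $q=1$ and to odd roots of unity, and the classical map is birational on a ramified covering of the square of the dual group \cite{Ga97}. Schrader and Shapiro \cite{SS16} for $sl(n)$, and Ip \cite{Ip16} for all finite types, embedded $U$ in a quantum torus and factored \eqref{map} into cluster mutations. Thus in finite type the map is known to be rational in cluster coordinates. For untwisted affine algebras Gavarini obtained a formal automorphism, and noted that his proof of birationality breaks down at the imaginary roots \cite[\S2.6]{Ga01}.

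In this paper we give necessary and sufficient conditions for rationality. We treat every indecomposable symmetrizable Kac-Moody algebra $\g$, every Cartan twist and every element $z$, for generic $q$. The results are as follows.
\begin{itemize}
\item The map has a closed formula on a basis of $U\otimes U$ (Theorem \ref{th-formula}). On generators it is expressed by commuting principal minors $\tau_\lambda$ of $\Jb$ and by two further minors for each simple root.
\item We determine all $z$ for which $\R(z)$ is polynomial, and all $z$ for which it is rational (Theorem \ref{th-main}). In finite type, $\R(z)$ is rational exactly when $z$ is even for an explicit grading, and a single minor $\tau_\lambda$ then serves as the denominator. In affine and indefinite type, $\R(z)$ is rational only in the cases forced by the identity $\R\circ\Delta=\Delta'$ and by the central Cartan elements.
\item We classify the twists that make the map rational (Theorem \ref{th-twist}). They exist if and only if $\g$ is of finite type, and the trivial twist is among them only in rank one. In particular, the square roots found in \cite{Ts17} cannot be removed without twisting.
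\end{itemize}

The closed formula follows from \eqref{ZC}, as in \cite{BS15,Ts17}, once the auxiliary representation is replaced by arbitrary linear functionals. The appearance of even weights and finite-dimensional modules parallels the description of the locally finite part of $U$ \cite{RS88,JL94}. The main new point is the proof of non-rationality. In infinite type it rests on a density property of the root spaces of large height (Lemma \ref{lem-density}).

Section 2 treats the quantum map. Section 3 uses the quasi-classical limit to prove the linear independence statement needed in section 2. The appendices construct an integral form and a skew field.

\section{Quantum Yang-Baxter map for the algebra $U_q(\g)$}
Subsections \ref{ss-alg} and \ref{ss-R} collect standard facts, for which we refer to \cite{Dr87,Lu93,Ta92}. Our normalizations are those of \cite{Ts17}. The results are in subsections \ref{ss-sol}--\ref{ss-twist}.

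\subsection{Quantum algebra $U_q(\g)$}\label{ss-alg}
Let $(a_{ij})_{1\le i,j\le r}$ be an indecomposable generalized Cartan matrix, symmetrized by positive integers $d_i$. Fix a finite-dimensional complex vector space $\hh$ with a non-degenerate symmetric form, and linearly independent $\alpha_1,\dots,\alpha_r\in\hh$ with $(\alpha_i,\alpha_j)=d_ia_{ij}$. Let $\g=\n_-\oplus\hh\oplus\n_+$ be the corresponding Kac-Moody algebra \cite{Kac}, with coroots $\alpha_i^\vee=\alpha_i/d_i$. The space $\hh$ need not be minimal, so $gl(n)$ is included. We say that $\g$ is of {\em infinite type} if it is affine or indefinite.

Let $P$, $P_+$ and $\z$ be the sets of $\lambda\in\hh$ for which all the numbers $(\lambda,\alpha_i^\vee)$ are integers, non-negative integers and zero, respectively. Choose $\omega_i\in\hh$ with $(\omega_i,\alpha_j^\vee)=\delta_{ij}$, and let $\hh_0$ be their span. Then $\hh=\hh_0\oplus\z$. The height of $\beta=\sum n_i\alpha_i$ is $\hgt\beta=\sum n_i$.

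Put $\Oc=\CC[[h]]$, $q^a=e^{ah}$ for $a\in\CC$, and $q_i=q^{d_i}$. The algebra $U=U_q(\g)$ over $\CC((h))$ has generators $E_i,F_i$ and $K_\lambda$ ($\lambda\in\hh$). They obey the quantum Serre relations and
\begin{align}
\begin{split}
&K_0=1,\qquad K_\lambda K_\mu=K_{\lambda+\mu},\qquad
K_\lambda E_i=q^{(\lambda,\alpha_i)}E_iK_\lambda,\qquad
K_\lambda F_i=q^{-(\lambda,\alpha_i)}F_iK_\lambda,\\
&[E_i,F_j]=\delta_{ij}(q_i-q_i^{-1})(K_i-K_i^{-1}),\qquad K_i=K_{\alpha_i}.
\end{split}
\end{align}
We allow all $\lambda\in\hh$ in order to treat every Cartan lattice at once. The co-multiplication is
\begin{align}
\Delta(E_i)=E_i\otimes K_i+1\otimes E_i,\quad
\Delta(F_i)=F_i\otimes1+K_i^{-1}\otimes F_i,\quad
\Delta(K_\lambda)=K_\lambda\otimes K_\lambda,
\label{cop}
\end{align}
and $\Delta'=\sigma\circ\Delta$, where $\sigma$ exchanges the factors. We write $\wt u$ for the weight of a homogeneous element. There are triangular decompositions $U=U^-U^0U^+=U^+U^0U^-$.

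Let $\N_+$ and $\N_-$ be the $\Oc$-algebras generated by $e_i=E_i/(q_i-q_i^{-1})$ and by $f_i=F_i/(q_i-q_i^{-1})$, respectively. Their weight spaces are free of finite rank, and $\N_\pm/h\N_\pm=U(\n_\pm)$ \cite[33.1]{Lu93}. Fix homogeneous $\Oc$-bases $\{x_s\}$ of $\N_+$ and $\{y_s\}$ of $\N_-$ with
\[
\wt x_s=\beta_s=-\wt y_s,\qquad x_0=y_0=1,\qquad x_i=e_i,\quad y_i=f_i\quad(1\le i\le r).
\]

A weight module is a direct sum of subspaces on which $K_\lambda$ acts by $q^{(\lambda,\mu)}$, with $\mu\in\hh$. Let $V_\lambda$ be the irreducible module with {\em lowest} weight $-\lambda$. Let $|\lambda\rangle$ be a lowest weight vector, and $\langle\lambda|$ the functional that takes the value $1$ on it and kills the other weight spaces. In finite type, $V_\lambda$ is finite-dimensional for $\lambda\in P_+$.

\subsection{Universal R-matrix}\label{ss-R}
The universal R-matrix is $R=\Pi\Theta$. The Cartan factor $\Pi$ acts by $q^{(\mu,\nu)}$ on a tensor product of vectors of weights $\mu$ and $\nu$. Thus
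\begin{align}
\Pi(u\otimes1)\Pi^{-1}=u\otimes K_{\wt u},\qquad
\Pi(1\otimes u)\Pi^{-1}=K_{\wt u}\otimes u.
\label{Pi}
\end{align}
The other factor is a series $\Theta=\sum_\beta\Theta_\beta$ with $\Theta_\beta\in U^+_\beta\otimes U^-_{-\beta}$. The components of $\Theta$ and of $\Theta^{-1}$ are non-degenerate tensors. We may therefore define bases $\{Y_s\}$ of $U^-$ and $\{X_s\}$ of $U^+$ by
\begin{align}
\Theta=\sum_sx_s\otimes Y_s,\qquad \Theta^{-1}=\sum_sX_s\otimes y_s.
\label{Theta}
\end{align}
Here $X_0=Y_0=1$, $X_i=-E_i$ and $Y_i=F_i$. We have
\begin{gather}
R\,\Delta(u)=\Delta'(u)R,\qquad(\Delta\otimes1)R=R_{13}R_{23},\qquad(1\otimes\Delta)R=R_{13}R_{12},
\label{QT}\\
R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12}.
\label{YBE}
\end{gather}
In these identities the factors $\Pi$ cancel after being moved to one side by \eqref{Pi}. What remains is an identity of series, with finitely many terms for each choice of weights in the tensor factors.

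\subsection{Quantum Yang-Baxter map}\label{ss-map}
Grade $\A=U\otimes U$ by the height of the weight of the first factor. Let $\widehat\A$ be the algebra of series $\sum_{k\ge k_0}z_k$ with $z_k\in\A$ of degree $k$. It contains $\Theta^{\pm1}$, so \eqref{map} defines an automorphism $\R$ of $\widehat\A$. We call a series {\em polynomial} if it lies in $\A$.

To define rational series we need a skew field, since quasi-determinants involve nested inverses. Let $U_\Oc$ be the $\Oc$-span of the products $Y_tK_\lambda X_s$. Put $\A_\Oc=U_\Oc\otimes_\Oc U_\Oc$, and let $\widehat\A_\Oc$ consist of the series with all components in $\A_\Oc$. By Proposition \ref{prop-int}, these are algebras whose reductions modulo $h$ are commutative domains. Hence $\widehat\A_\Oc[h^{-1}]$ embeds in a skew field $\widehat\D$ (Lemma \ref{lem-field}). It contains $\A$, and we shall see that it contains $\R(\A)$. Let
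\[
\D=\text{the sub-skew field of $\widehat\D$ generated by $\A$}.
\]
We call the elements of $\D$ {\em rational}. They include all quasi-determinants of finite matrices over $\A$. In finite type, finitely generated subalgebras of $\A$ have polynomial growth. Then $\A$ and its subalgebras are Ore domains, and $\D$ is the usual skew field of fractions $\Frac\A$.

\subsection{Solution of the zero-curvature representation}\label{ss-sol}
We take a third copy of $U$, labeled by $0$, as the auxiliary space, and put $\Lb^{+(a)}=R_{0a}$ and $\Lb^{-(a)}=R_{a0}^{-1}$. Equation \eqref{YBE} for the spaces $(1,0,2)$ is the relation \eqref{ZC}:
\begin{align}
R_{12}\,\Ib\,R_{12}^{-1}=\Jb,\qquad \Ib=\Lb^{+(2)}\Lb^{-(1)},\qquad \Jb=\Lb^{-(1)}\Lb^{+(2)}.
\label{ZC2}
\end{align}
A linear functional $c$ on $U$ {\em has weights} $(\mu,\nu)$ if $c(K_\lambda uK_{\lambda'})=q^{(\lambda,\mu)+(\lambda',\nu)}c(u)$. Matrix elements between weight vectors are examples. Such a functional can be applied in the space $0$, where it turns a factor $\Pi_{0a}$ on the left into $K_\mu^{(a)}$ and a factor on the right into $K_\nu^{(a)}$. This operation commutes with multiplication by $R_{12}$. By \eqref{Theta}, it sends $\Ib$ and $\Jb$ to the following elements of $\widehat\A$:
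\begin{align}
\Ib(c)&=\sum_{s,t}c(x_ty_s)\;X_sK_{-\nu}\otimes K_\mu Y_t,\\
\Jb(c)&=\sum_{s,t}c(y_sx_t)\;X_sK_{-\nu-\beta_t}\otimes K_{\nu+\beta_t}Y_t.
\label{Jc}
\end{align}
We extend both linearly in $c$. Then \eqref{ZC2} gives $\R(\Ib(c))=\Jb(c)$.

For $\eta\in\hh$, define functionals $c_{t,\eta,s}$ by
\begin{align}
c_{t,\eta,s}(x_{t'}K_\lambda y_{s'})=\delta_{tt'}\delta_{ss'}q^{(\lambda,\eta)},
\end{align}
and let $\C$ be their span. The functional $c_{t,\eta,s}$ has weights $(\eta+\beta_t,\eta+\beta_s)$, and
\begin{align}
\Ib(c_{t,\eta,s})=X_sK_{-\eta-\beta_s}\otimes K_{\eta+\beta_t}Y_t.
\label{Ibasis}
\end{align}
The coefficients in \eqref{Jc} are computed by reordering words in the $e_i$ and $f_i$, using
\begin{align}
c(wf_ie_jw')=c(we_jf_iw')-\delta_{ij}\,[(\nu+\wt w',\alpha_i^\vee)]_i\;c(ww'),
\qquad[a]_i=\frac{q_i^a-q_i^{-a}}{q_i-q_i^{-1}}.
\label{reorder}
\end{align}
Since $[a]_i\in\Oc$, we have $\Jb(c_{t,\eta,s})\in\widehat\A_\Oc$.

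Finally, put $\kappa_\lambda=K_\lambda\otimes K_{-\lambda}$ and introduce the minors
\begin{align}
\tau_\lambda=\langle\lambda|\Jb|\lambda\rangle,\qquad\tau_i=\tau_{\omega_i},\qquad
\tau_i^+=\langle\omega_i|f_i\,\Jb|\omega_i\rangle,\qquad
\tau_i^-=\langle\omega_i|\Jb\,e_i|\omega_i\rangle.
\end{align}
They are the values of $\Jb$ on matrix elements of $V_\lambda$ and $V_{\omega_i}$. For instance,
\begin{align}
\tau_\lambda=\sum_{s,t}\langle\lambda|y_sx_t|\lambda\rangle\;X_sK_{\lambda-\beta_t}\otimes K_{\beta_t-\lambda}Y_t.
\end{align}
In finite type, $\tau_i^\pm$ and $\tau_\lambda$ for $\lambda\in P_+$ are polynomial.

\begin{theorem}\label{th-formula}
Let $u$ and $c$ run over bases of $U$ and $\C$. Then the products $\Delta(u)\Ib(c)$ form a basis of $\A$, and
\begin{align}
\R\bigl(\Delta(u)\Ib(c)\bigr)=\Delta'(u)\Jb(c).
\label{closed}
\end{align}
In particular, $\R(\kappa_\lambda)=\tau_\lambda$, so that $\tau_\lambda\tau_\mu=\tau_{\lambda+\mu}$. On generators of $\A$ the map is given by
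\begin{align}
\begin{aligned}
\R(K_{2\lambda}\otimes1)&=\tau_\lambda\Delta(K_\lambda),&
\R(1\otimes K_{2\lambda})&=\tau_\lambda^{-1}\Delta(K_\lambda),\\
\R(E_i\otimes K_i)&=-\tau_i^-\tau_i^{-1}\Delta(K_i),&
\R(1\otimes E_i)&=\Delta'(E_i)+\tau_i^-\tau_i^{-1}\Delta(K_i),\\
\R(K_i^{-1}\otimes F_i)&=\Delta(K_i^{-1})\tau_i^{-1}\tau_i^+,&
\R(F_i\otimes1)&=\Delta'(F_i)-\Delta(K_i^{-1})\tau_i^{-1}\tau_i^+.
\end{aligned}
\label{gens}
\end{align}
\end{theorem}

We first compare this with the known cases. For $sl(2)$, with $\omega=\alpha/2$, we have
\[
\tau=K_\omega\otimes K_{-\omega}-EK_{-\omega}\otimes K_\omega F,\qquad
\tau^+=K_{-\omega}\otimes K_\omega F,\qquad
\tau^-=-EK_{-\omega}\otimes K_\omega,
\]
and \eqref{gens} is the map of \cite{KR04,BS15}. For $gl(n)$, take an orthonormal basis $\epsilon_k$ of $\hh$ with $\alpha_i=\epsilon_i-\epsilon_{i+1}$, and put $\omega_k=\epsilon_1+\dots+\epsilon_k$ for $0\le k\le n$. In the vector representation, the Gauss decomposition of \eqref{ZC} identifies the principal quasi-determinants of $\Jb$ with $\widetilde\Lb^{+(2)}_{kk}\widetilde\Lb^{-(1)}_{kk}$ \cite{Ts17}. Thus, in the untwisted gauge,
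\[
|\Jb^{k,\dots,n}_{k,\dots,n}|_{kk}=\R(\kappa_{-\epsilon_k})=\tau_{\omega_{k-1}}\tau_{\omega_k}^{-1},
\]
a ratio of two commuting polynomials.

\medskip\noindent
{\em Proof of Theorem \ref{th-formula}:}
Put $\B=U^+U^0\otimes U^0U^-$. By \eqref{Ibasis}, the elements $\Delta(K_\zeta)\Ib(c_{t,\eta,s})$ form a basis of $\B$, because $(\zeta,\eta)\mapsto(\zeta-\eta-\beta_s,\zeta+\eta+\beta_t)$ is a bijection of $\hh\times\hh$.

By the triangular decompositions, $\A$ is a free right $\B$-module with basis $y_s\otimes x_t$. Filter it by $\hgt\beta_s+\hgt\beta_t$. By \eqref{cop}, each of $\Delta(y_sx_t)$ and $\Delta'(y_sx_t)$ equals $y_s\otimes x_t$ times a unit of $\B$, modulo lower terms. Hence
\begin{align}
\A=\bigoplus_{s,t}\Delta(y_sx_t)\B=\bigoplus_{s,t}\Delta'(y_sx_t)\B,
\label{free}
\end{align}
which proves the first assertion. Formula \eqref{closed} follows from \eqref{QT} and \eqref{ZC2}.

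Since $f_ie_i|\omega_i\rangle=|\omega_i\rangle$, the matrix elements defining $\tau_\lambda$, $\tau_i^+$ and $\tau_i^-$ are $c_{0,-\lambda,0}$, $c_{i,-\omega_i,0}$ and $c_{0,-\omega_i,i}$. By \eqref{Ibasis}, the values of $\Ib$ on them are
\[
\kappa_\lambda,\qquad\kappa_{\omega_i}(1\otimes K_iF_i),\qquad-(E_iK_i^{-1}\otimes1)\kappa_{\omega_i}.
\]
This gives the left column of \eqref{gens}. The right column follows from it, \eqref{cop} and $\R\circ\Delta=\Delta'$. \qed

\subsection{Polynomial and rational elements}\label{ss-main}
Consider the subalgebras
\[
\Pc=\{z\in\A\mid\R(z)\in\A\},\qquad\Qc=\{z\in\A\mid\R(z)\in\D\}.
\]
Let $\C_{\rm fin}$ be the span of the matrix elements of finite-dimensional weight modules. Let $\Z$ be the span of the $\kappa_\lambda$ with $\lambda\in\z$. Its elements are central and fixed by $\R$.

Grade $U$ by the group $\hh/2P$, setting $|K_\lambda|=\lambda$, $|E_i|=\alpha_i$ and $|F_i|=0$. This respects the relations because $2\alpha_i\in2P$. Define the {\em parity} of a tensor product $u\otimes u'$ of homogeneous elements to be
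\begin{align}
|u|-|u'|+\wt u'\ \in\ \hh/2P.
\label{parity}
\end{align}
This is a grading of $\A$. Let $\Aev$ be its component of parity zero.

\begin{theorem}\label{th-main}
\begin{enumerate}
\item[(i)] For every $\g$ we have $\Pc=\Delta(U)\,\Ib(\C_{\rm fin})$.
\item[(ii)] If $\g$ is of finite type, then $\Qc=\Aev$. For every $z\in\Aev$ there is $\lambda\in P_+$ such that $\R(z)\in\tau_\lambda^{-1}\A$.
\item[(iii)] If $\g$ is of infinite type, then $\Qc=\Pc=\Delta(U)\Z$. Moreover, $\tau_1,\dots,\tau_r$ are algebraically independent over $\D$, in the sense that the monomials in them are left linearly independent over $\D$.
\end{enumerate}
\end{theorem}

The non-rationality assertions come from the following statement, which is proved in section \ref{sec-cl}.

\begin{proposition}\label{prop-ind}
The following families are left linearly independent over $\D$:
\begin{enumerate}
\item[(a)] in finite type, the $\tau_\lambda$, where $\lambda$ runs over any set of representatives of $\hh/P$;
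\item[(b)] in infinite type, the $\Jb(c_{t,\eta,s})$, where $s,t$ are arbitrary and $\eta\in\hh_0$.
\end{enumerate}
\end{proposition}

We also need a way to clear denominators. The elements
\begin{align}
\Delta(K_\mu),\qquad E_i\otimes K_i,\qquad1\otimes E_i,\qquad F_i\otimes1,\qquad K_i^{-1}\otimes F_i
\label{evengens}
\end{align}
have parity zero, and $\kappa_\lambda$ has parity $2\lambda$. Together they generate $\A$, and each of them commutes with every $\kappa_\lambda$ up to a power of $q$. Hence $\Aev$ is generated by \eqref{evengens} and the $\kappa_\lambda$ with $\lambda\in P$, and
\begin{align}
\A=\bigoplus_{\lambda\in\hh/P}\Aev\kappa_\lambda.
\label{cosets}
\end{align}

\begin{lemma}\label{lem-den}
Let $\Pc'$ be a subalgebra of $\A$ containing $\Delta(U)$ and all $\kappa_\lambda$ with $\lambda\in P_+$. Then for every $z\in\Aev$ there is $\lambda\in P_+$ with $\kappa_\lambda z\in\Pc'$.
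\end{lemma}
\noindent{\em Proof:}
The algebra $\Pc'$ contains $\Delta(E_i)\kappa_{\omega_i}$ and
\[
\kappa_{\omega_i}\Delta(E_i)=(q_i\,E_i\otimes K_i+q_i^{-1}\,1\otimes E_i)\,\kappa_{\omega_i}.
\]
So it contains $(E_i\otimes K_i)\kappa_{\omega_i}$ and $(1\otimes E_i)\kappa_{\omega_i}$. The same argument applies to the two terms of $\Delta(F_i)$. The assertion therefore holds for each generator of $\Aev$. It passes to products of generators, since these commute with the $\kappa_\lambda$ up to scalars. It passes to sums by adding the weights $\lambda$. \qed

\medskip\noindent
{\em Proof of Theorem \ref{th-main}:}
(i) The space $\C$ consists of the finite sums of functionals which have weights and which kill $U^+_\beta U$ and $UU^-_{-\beta}$ for all but finitely many $\beta$. In particular $\C_{\rm fin}\subset\C$. The sum \eqref{Jc} is finite for $c\in\C_{\rm fin}$, so $\Delta(U)\Ib(\C_{\rm fin})\subset\Pc$.

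Conversely, let $z=\sum\Delta(y_ax_bK_\zeta)\Ib(c^{a,b,\zeta})$ belong to $\Pc$, where $c^{a,b,\zeta}\in\C$. Then
\[
\R(z)=\sum_{a,b}\Delta'(y_ax_b)\,z_{ab},\qquad z_{ab}=\sum_\zeta\Delta(K_\zeta)\Jb(c^{a,b,\zeta}),
\]
and $z_{ab}$ lies in the completion $\widehat\B$ of $\B$. The map $\A\otimes_\B\widehat\B\to\widehat\A$ is injective, because $\A$ has the homogeneous $\B$-basis $y_s\otimes x_t$. So \eqref{free} gives $z_{ab}\in\B$.

A component of $c^{a,b,\zeta}$ with weights $(\mu,\nu)$ contributes to $z_{ab}$ multiples of $X_sK_{\zeta-\xi}\otimes K_{\zeta+\xi}Y_t$, where $\xi=\nu+\beta_t=\mu+\beta_s$. Such a monomial determines $\zeta$, $\mu$ and $\nu$, so different components do not cancel. Hence each component $c$ satisfies $c(y_sx_t)=0$ for all but finitely many $(s,t)$. It remains to show that such a $c$ lies in $\C_{\rm fin}$.

Let $U$ act on functionals by $(u\cdot c)(w)=c(wu)$. The space $\C$ is stable, since
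\[
U^-_{-\beta}E_i\subset E_iU^-_{-\beta}+U^0U^-_{-\beta+\alpha_i}.
\]
Both $U^0$ and $U^-$ act locally finitely on $\C$. Our functional $c$ also kills $UU^+_\beta$ for all but finitely many $\beta$, so $U^+\cdot c$ is finite-dimensional. Therefore $U\cdot c=U^-U^0U^+\cdot c$ is a finite-dimensional weight module, and $c(u)=(u\cdot c)(1)$ is one of its matrix elements.

(ii) For $\lambda\in P_+$ we have $\R(\kappa_\lambda)=\tau_\lambda\in\A$, so Lemma \ref{lem-den} applies to $\Pc$. For $z\in\Aev$ it gives $\tau_\lambda\R(z)=\R(\kappa_\lambda z)\in\A$ with some $\lambda\in P_+$. Thus $\Aev\subset\Qc$.

Now let $z\in\Qc$. By \eqref{cosets}, write $z=\sum_kz_k\kappa_{\lambda_k}$, where $z_k\in\Aev$, $\lambda_0=0$, and the $\lambda_k$ are distinct modulo $P$. Then
\[
\bigl(\R(z_0)-\R(z)\bigr)\tau_0+\sum_{k\ne0}\R(z_k)\tau_{\lambda_k}=0
\]
is a relation with coefficients in $\D$, where $\tau_0=1$. Proposition \ref{prop-ind}(a) gives $z_k=0$ for $k\ne0$.

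(iii) Clearly $\Delta(U)\Z\subset\Pc\subset\Qc$. For $\lambda\in\z$ we have $\Ib(c_{t,\eta+\lambda,s})=\kappa_{-\lambda}\Ib(c_{t,\eta,s})$. By Theorem \ref{th-formula}, every $z\in\A$ can therefore be written as
\begin{align}
z=\sum_{s,t}\sum_{\eta\in\hh_0}z_{t,\eta,s}\,\Ib(c_{t,\eta,s}),\qquad z_{t,\eta,s}\in\Delta(U)\Z.
\label{expand}
\end{align}
Then $\R(z)=\sum\R(z_{t,\eta,s})\Jb(c_{t,\eta,s})$, with coefficients in $\A$, and $\Jb(c_{0,0,0})=1$. If $\R(z)\in\D$, Proposition \ref{prop-ind}(b) gives $z=z_{0,0,0}$. The monomials in the $\tau_i$ are the elements $\Jb(c_{0,-\lambda,0})$ with $\lambda\in P_+\cap\hh_0$, so the last assertion also follows from that proposition. \qed

\begin{corollary}
Let $\g$ be of infinite type. Every linear equation $\sum_ka_kRb_k=0$ with finitely many $a_k,b_k\in U\otimes U$ is a consequence of $R\,\Delta(u)=\Delta'(u)R$ and of the relations $R\kappa=\kappa R$, $\kappa\in\Z$.
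\end{corollary}
\noindent{\em Proof:}
Expand each $b_k$ as in \eqref{expand}. The stated relations bring the left hand side to the form $\sum a_{t,\eta,s}R\,\Ib(c_{t,\eta,s})$, which equals $\sum a_{t,\eta,s}\Jb(c_{t,\eta,s})R$. By Proposition \ref{prop-ind}(b), all $a_{t,\eta,s}$ vanish. \qed

\subsection{Twisting the map}\label{ss-twist}
Let $\varphi$ be an endomorphism of $\hh$, with adjoint $\varphi^*$. Let $\Phi$ be the Cartan element that acts by $q^{(\varphi\mu,\nu)}$ on a tensor product of vectors of weights $\mu$ and $\nu$. For $\wt u=\beta$,
\begin{align}
\Phi(u\otimes1)\Phi^{-1}=u\otimes K_{\varphi\beta},\qquad
\Phi(1\otimes u)\Phi^{-1}=K_{\varphi^*\beta}\otimes u.
\label{Phi}
\end{align}
The twisted R-matrix $R^\Phi=\Phi_{21}R\,\Phi^{-1}$ again satisfies \eqref{YBE} \cite{Re90}. Its Yang-Baxter map is
\begin{align}
\R^\Phi=\Ad\Phi_{21}\circ\R\circ\Ad\Phi^{-1},
\end{align}
so Theorem \ref{th-formula} and \eqref{Phi} give it explicitly. The largest subalgebra of $U$ on whose two copies it is rational is
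\[
U^\Phi=\{u\in U\mid\R^\Phi(u\otimes1)\in\D\ \text{ and }\ \R^\Phi(1\otimes u)\in\D\}.
\]
We call the twist {\em rational} if $U^\Phi$ and $U^0$ together generate $U$. This holds, for instance, if the $E_i$ and $F_i$ have rational images after multiplication by suitable Cartan factors.

\begin{theorem}\label{th-twist}
\begin{enumerate}
\item[(i)] If $\g$ is of infinite type, then $U^\Phi$ is spanned by the $K_\lambda$ with $\lambda\in\z$. No twist is rational.
\item[(ii)] If $\g$ is of finite type, then the twist is rational if and only if
\begin{align}
(T\alpha_i,\alpha_j^\vee)\in2{\mathbb Z}\quad\text{for all }i,j,\qquad\text{where }T=1+\varphi-\varphi^*.
\label{cond}
\end{align}
Rational twists exist in every finite type. The trivial twist is rational only for $r=1$.
\item[(iii)] For a rational twist, $U^\Phi$ is generated by
\begin{align}
E_iK_{-\alpha_i-\varphi\alpha_i},\qquad F_iK_{\varphi\alpha_i},\qquad K_{2\lambda}\quad(\lambda\in P),
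\label{twgens}
\end{align}
and $\R^\Phi$ induces an automorphism of the skew field $\Frac(U^\Phi\otimes U^\Phi)$.
\end{enumerate}
\end{theorem}

The twist of \cite{Ts17} is given by $\varphi\epsilon_j=\sum_{k>j}\epsilon_k$. It has $T\alpha_i=2\epsilon_i$, so \eqref{cond} holds. The first two generators in \eqref{twgens} are then $E_iK_{-\epsilon_i}$ and $F_iK_{\epsilon_{i+1}}$. Up to scalars and factors $K_{2\lambda}$, these are the entries next to the diagonal of the twisted L-operators in that paper.

\medskip\noindent
{\em Proof of Theorem \ref{th-twist}:}
The automorphism $\Ad\Phi_{21}$ preserves $\widehat\A_\Oc$ and $\A$, so it extends to $\widehat\D$ and preserves $\D$. Thus $\R^\Phi(z)$ is rational if and only if $\Phi^{-1}z\Phi\in\Qc$.

(i) Let $u=\sum u_\beta\in U^\Phi$, with $\wt u_\beta=\beta$. By Theorem \ref{th-main}(iii), the element $\sum u_\beta\otimes K_{-\varphi\beta}$ of $U\otimes U^0$ is a linear combination of the $\Delta(y_sx_tK_\zeta)\kappa_\lambda$ with $\lambda\in\z$. Filter the second factor $U^-U^+U^0$ by $\hgt\beta_s+\hgt\beta_t$. The leading terms of these elements are $K_{\zeta+\lambda-\beta_s}\otimes y_sx_tK_{\zeta-\lambda}$, and they are linearly independent. So only $s=t=0$ occurs, and our element is a combination of the $K_{\zeta+\lambda}\otimes K_{\zeta-\lambda}$. It follows that $u=u_0$, and then that $\zeta=\lambda$ in each term. The reverse inclusion is clear.

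(ii) Grade $U$ by $d(u)=|u|+\varphi(\wt u)\in\hh/2P$. If $u$ is homogeneous for $d$ and has weight $\beta$, then by \eqref{parity} and \eqref{Phi} the elements $\Phi^{-1}(u\otimes1)\Phi$ and $\Phi^{-1}(1\otimes u)\Phi$ have parities $d(u)$ and $T\beta-d(u)$. By Theorem \ref{th-main}(ii), $U^\Phi$ is spanned by the homogeneous $u$ with
\[
d(u)=0,\qquad T(\wt u)\in2P.
\]
If $U^\Phi$ and $U^0$ generate $U$, then $T\beta\in2P$ for every weight $\beta$ of $U$, which is \eqref{cond}. Conversely, under \eqref{cond}, $U^\Phi$ is the whole component $d=0$. This component is generated by \eqref{twgens}, so the twist is rational.

For existence, choose $\varphi$ with $(\varphi\alpha_i,\alpha_j)=(\alpha_i,\alpha_j)$ for $i<j$ and $(\varphi\alpha_i,\alpha_j)=0$ for $i\ge j$. (Twists of this shape were used for another purpose in \cite{Se99}.) Then $(T\alpha_i,\alpha_j^\vee)$ equals $2a_{ji}$, $2$ or $0$ according as $i<j$, $i=j$ or $i>j$. For $\varphi=0$, condition \eqref{cond} says that all $a_{ij}$ are even. In finite type this means $r=1$.

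(iii) The generators were found above. Put $\Sc=U^\Phi\otimes U^\Phi$, with completion $\widehat\Sc\subset\widehat\A$. Then $\A\cap\widehat\Sc=\Sc$. Write
\[
R^\Phi=(\Phi_{21}\Pi\Phi^{-1})(\Phi\Theta\Phi^{-1}),\qquad
\Phi\Theta\Phi^{-1}=\sum_sx_sK_{-\varphi^*\beta_s}\otimes K_{\varphi\beta_s}Y_s.
\]
The two factors of each term of this series have $d=T\beta_s=0$ and $d=0$. So the series is a unit of $\widehat\Sc$. Conjugation by $\Phi_{21}\Pi\Phi^{-1}$ inserts factors $K_{T\beta}$ and $K_{T^*\beta}=K_{2\beta-T\beta}$, which lie in $U^\Phi$. Hence $\R^\Phi$ restricts to an automorphism of $\widehat\Sc$.

Let $z\in\Sc$. Then $\Phi^{-1}z\Phi\in\Aev$. Since $K_{2\lambda}\otimes1=\Delta(K_\lambda)\kappa_\lambda$, Lemma \ref{lem-den} gives $\lambda\in P_+$ such that $\R^\Phi$ sends both $K_{2\lambda}\otimes1$ and $(K_{2\lambda}\otimes1)z$ into $\A\cap\widehat\Sc=\Sc$. So $\R^\Phi(\Sc)\subset\Frac\Sc$, and $\R^\Phi$ extends to an endomorphism of $\Frac\Sc$.

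To prove surjectivity, let $c$ be the diagonal matrix element of the highest weight vector in the irreducible module of highest weight $\lambda\in P_+$. Then $c\in\C_{\rm fin}$, and $\Jb(c)=\kappa_{-\lambda}$ by \eqref{Jc}. Thus $\R(\Pc)$ contains $\Delta'(U)$ and these $\kappa_{-\lambda}$, and Lemma \ref{lem-den} applies to $\sigma(\R(\Pc))$. For $z\in\Sc$ we have $\Phi_{21}^{-1}z\Phi_{21}\in\sigma(\Aev)$. So there is $\lambda\in P_+$ such that $(\R^\Phi)^{-1}$ sends both $1\otimes K_{2\lambda}$ and $(1\otimes K_{2\lambda})z$ into $\A\cap\widehat\Sc=\Sc$. Hence $z\in\R^\Phi(\Frac\Sc)$. \qed

\section{Quasi-classical limit and linear independence}\label{sec-cl}
In this section we prove Proposition \ref{prop-ind}. We reduce it modulo $h$ to a statement about functions on two opposite unipotent groups, and then treat the finite and infinite types separately.

\subsection{Classical minors}
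Let $\F$ be the graded dual of the coalgebra $U(\n_-)\otimes U(\n_+)$, that is, the algebra of functionals supported on finitely many pairs of weights. By the Poincar\'e-Birkhoff-Witt theorem it is a polynomial algebra. It is contained in the full dual $\F^\wedge$, an algebra of formal power series. We keep the notation $x_t,y_s$ for the bases of $U(\n_\pm)$.

Put $\overline\A=\A_\Oc/h\A_\Oc$. By Proposition \ref{prop-int}, the formula
\begin{align}
\iota(p)=\sum_{s,t}p(y_s\otimes x_t)\;X_sK_{-\beta_t}\otimes K_{\beta_t}Y_t
\end{align}
defines an injective algebra homomorphism $\F\to\overline\A$. The algebra $\overline\A$ is free over $\iota(\F)$, with the homogeneous basis $Y_tK_\lambda\otimes K_\mu X_s$. We use the same formula for series.

For $c=c_{t,\eta,s}$, define a functional $\bar c$ on $U(\g)$ by
\begin{align}
\bar c(x_{t'}\,a\,y_{s'})=\delta_{tt'}\delta_{ss'}\,\chi_\eta(a),\qquad a\in U(\hh),
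\end{align}
where $\chi_\eta$ is the character with $\chi_\eta(\lambda)=(\lambda,\eta)$. Define $j(\bar c)\in\F^\wedge$ by
\begin{align}
j(\bar c)(y\otimes x)=\bar c(yx).
\end{align}
Since $[a]_i\equiv a$ modulo $h$, the recursion \eqref{reorder} shows that $c$ and $\bar c$ agree modulo $h$ on all words in the $e_i$ and $f_i$. By \eqref{Jc}, the reduction of $\Jb(c)$ is therefore
\begin{align}
\kappa_{-\nu}\,\iota(j(\bar c)),\qquad\nu=\eta+\beta_s.
\label{Jbar}
\end{align}

\begin{lemma}\label{lem-lift}
Let $c_k$ be functionals of the form $c_{t,\eta,s}$. If the $j(\bar c_k)$ are linearly independent over $\F$, then the $\Jb(c_k)$ are left linearly independent over $\D$.
\end{lemma}
\noindent{\em Proof:}
By Lemma \ref{lem-field}, a non-trivial relation over $\D$ gives a non-trivial relation over $\overline\A$ among the elements \eqref{Jbar}. Absorb the units $\kappa_{-\nu}$ into the coefficients, and expand the coefficients in the homogeneous basis of $\overline\A$ over $\iota(\F)$. Each basis element gives a relation over $\F$ among the $j(\bar c_k)$, and at least one of these relations is non-trivial. \qed

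\subsection{Finite type}
{\em Proof of Proposition \ref{prop-ind}(a):}
Here $\F$ is a polynomial algebra in finitely many variables. Put $m_\lambda=j(\bar c_{0,-\lambda,0})$, a power series with constant term $1$. By Theorem \ref{th-formula} and \eqref{Jbar}, $m_\lambda m_\mu=m_{\lambda+\mu}$, and $m_i=m_{\omega_i}$ is a polynomial. We have
\begin{align}
m_\lambda=\prod_{i=1}^rm_i^{(\lambda,\alpha_i^\vee)},
\label{mprod}
\end{align}
where the powers are binomial series. Indeed, the coefficients of both sides are polynomials in the numbers $(\lambda,\alpha_i^\vee)$, and they agree when these numbers are non-negative integers.

Suppose that $m_\lambda$ is a rational function. Being a power series, it has a denominator with non-zero constant term. We may then apply the homomorphism
\[
\F^\wedge\to\CC[[a,b]],\qquad p\mapsto p\bigl(\exp(af_i)\otimes\exp(be_i)\bigr),
\]
which takes polynomials to polynomials and $m_k$ to $1+\delta_{ik}ab$. It follows that $(1+ab)^{(\lambda,\alpha_i^\vee)}$ is rational for every $i$. Hence $\lambda\in P$.

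Now take a shortest relation $\sum_{k=1}^Np_km_{\lambda_k}=0$, where the $p_k$ are non-zero rational functions and the $\lambda_k$ are distinct modulo $P$. Then $N\ge2$. After division by the first term we may assume $p_1=1$ and $\lambda_1=0$. By \eqref{mprod}, a partial derivative multiplies each term by a rational function. It kills the first term, so by minimality it kills every term. Thus $p_2m_{\lambda_2}$ is constant and $m_{\lambda_2}$ is rational. This gives $\lambda_2\in P$, a contradiction. Lemma \ref{lem-lift} finishes the proof. \qed

\subsection{Affine and indefinite type}
Let $\g$ be of infinite type, and let $\g'$ be the subalgebra generated by the $e_i$ and $f_i$. For $M\ge1$, let $\n_\pm^M$ be the sum of the root spaces $\g_{\pm\beta}$ with $\hgt\beta\ge M$. It is an ideal of $\n_\pm$. Put
\[
W_M=U(\n_-^M)\,U(\n_+^M)\subset U(\g).
\]
If $g\in\g$ is homogeneous and its weight has height $\pm k$, with $k\ge0$, then
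\begin{align}
[g,\n_\pm^{M+k}]\subset\n_\pm^M,\qquad[g,W_{M+k}]\subset W_M.
\label{shift}
\end{align}

\begin{lemma}\label{lem-bracket}
For every $M$ we have $\g'\subset[\n_-^M,\n_+^M]$.
\end{lemma}
\noindent{\em Proof:}
By \eqref{shift}, ${\mathfrak a}=\bigcap_M[\n_-^M,\n_+^M]$ is an ideal of $\g$. Let $H_M\subset\hh$ be the span of the roots of height at least $M$. Since $[\g_{-\beta},\g_\beta]=\CC\beta$ for each root $\beta$ \cite[Theorem 2.2]{Kac}, we have $H_M\subset[\n_-^M,\n_+^M]$. The spaces $H_M$ decrease and are finite-dimensional, so they stabilize. Hence $H_M\subset{\mathfrak a}$ for large $M$.

The Weyl group is infinite \cite[Proposition 4.9]{Kac}, so there are real roots of arbitrarily large height. Thus ${\mathfrak a}$ contains a real root $\beta$. As $(\beta,\beta)\ne0$, some $(\beta,\alpha_i)$ is non-zero, and ${\mathfrak a}$ contains $e_i$, $f_i$ and $\alpha_i$. Since the Dynkin diagram is connected, it then contains all $e_k$ and $f_k$. \qed

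\medskip
We call a functional on $U(\g)$ {\em smooth} if it kills $U(\g)\n_-^M$ for some $M$. Each $\bar c_{t,\eta,s}$ is smooth.

\begin{lemma}\label{lem-density}
A smooth functional which vanishes on $W_M$ for some $M$ vanishes on $U(\g')$.
\end{lemma}
\noindent{\em Proof:}
Let $\mathcal V$ be the vector space of all such functionals. For $g\in\g$ put $(g\cdot c)(u)=c(ug)$. We claim that $\g'\cdot\mathcal V\subset\mathcal V$.

Let $c\in\mathcal V$, and choose $M$ such that $c$ kills both $W_M$ and $U(\g)\n_-^M$. The identity $ufg=ugf+u[f,g]$ and \eqref{shift} show that $g\cdot c$ is smooth. By Lemma \ref{lem-bracket}, it suffices to consider $g=[f,e]$ with root vectors $f\in\n_-^M$ and $e\in\n_+^M$. Let $-k$ be the height of the weight of $f$, and let $u\in W_{M+k}$. Then
\[
u[f,e]=fue-[f,u]e-uef.
\]
The first two terms on the right lie in $W_M$, the second by \eqref{shift}. The third lies in $U(\g)\n_-^M$. So $[f,e]\cdot c$ vanishes on $W_{M+k}$, which proves the claim.

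Every element of $\mathcal V$ vanishes at $1$. By the claim, $c(g_1\cdots g_l)=0$ for all $c\in\mathcal V$ and $g_1,\dots,g_l\in\g'$. \qed

\medskip\noindent
{\em Proof of Proposition \ref{prop-ind}(b):}
Let $c_1,\dots,c_N$ be distinct functionals $c_{t,\eta,s}$ with $\eta\in\hh_0$. Distinct elements of $\hh_0$ give distinct characters of $U(\hh\cap\g')$. Therefore the restrictions of $\bar c_1,\dots,\bar c_N$ to $U(\g')=U(\n_+)U(\hh\cap\g')U(\n_-)$ are linearly independent over $\CC$.

Suppose that $\sum_kp_k\,j(\bar c_k)=0$, with $p_k\in\F$ not all zero. Among the pairs $(y_s,x_t)$ on which some $p_k$ is non-zero, choose one, say $(y,x)$, with $\hgt\beta_s+\hgt\beta_t$ minimal. Choose $M$ larger than all heights occurring in these pairs. We evaluate the relation on $yy'\otimes x'x$, where $y'\in U(\n_-^M)$ and $x'\in U(\n_+^M)$.

The product in $\F^\wedge$ is dual to the coproduct. A term of the coproduct contributes zero if the argument of $p_k$ contains a non-trivial factor coming from $y'$ or $x'$, by the choice of $M$. It also contributes zero if that argument has smaller total height than $y\otimes x$, by minimality. What remains is
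\[
\sum_kp_k(y\otimes x)\,\bar c_k(y'x')=0.
\]
So a non-trivial $\CC$-linear combination of the $\bar c_k$ vanishes on $W_M$. By Lemma \ref{lem-density} it vanishes on $U(\g')$, a contradiction. Hence the $j(\bar c_k)$ are linearly independent over $\F$, and Lemma \ref{lem-lift} applies. \qed

\section{Concluding remarks}
We have computed the quantum Yang-Baxter map for all indecomposable symmetrizable Kac-Moody algebras and determined its polynomial and rational parts. A birational map of the kind found in \cite{Ts17} exists exactly in finite type, and exactly for the twists satisfying \eqref{cond}. In the other types the minors $\tau_i$ are transcendental over $\D$, so allowing roots does not help. Section \ref{sec-cl} shows that this obstruction is already present in the classical limit.

Our results are for $q=e^h$ with $h$ formal. We have not treated special numerical values of $q$, superalgebras, or twists outside the Cartan subalgebra. The results also concern the algebra itself. In a quotient or a representation of an affine algebra the series $\tau_i$ may well become algebraic or rational, and by \eqref{gens} a lattice system in such a realization is controlled by these series and by the $\tau_i^\pm$. The relation to discrete Toda field equations, asked about in \cite{Ts17}, is not addressed here.

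\appendix
\section{The integral form}
Integral forms with a commutative limit are well known in finite and untwisted affine type \cite{DKP92,BK96}, and the congruence $R\equiv1$ modulo $h$ is part of Drinfeld's construction \cite{Dr87}. We give a proof that covers all types.

\begin{proposition}\label{prop-int}
The $\Oc$-span $U_\Oc$ of the products $Y_tK_\lambda X_s$ is an algebra, and it is commutative modulo $h$. Modulo $h$, the $Y_t$ multiply as the basis dual to $\{x_t\}$ in the graded dual of $U(\n_+)$, and the $X_s$ multiply as the basis dual to $\{y_s\}$ in the graded dual of $U(\n_-)$. The reductions of $U_\Oc$, $\A_\Oc$ and $\widehat\A_\Oc$ are commutative domains.
\end{proposition}
\noindent{\em Proof:}
We first show that $\Theta_\beta\in h\,\N_+\otimes\N_-$ for $\beta\ne0$, by induction on $\hgt\beta$. Let $v$ generate a lowest weight Verma module. Choose its weight generic, so that the classical Verma module $\N_+v/h\N_+v$ is irreducible. The first relation in \eqref{QT}, for $u=f_i$, gives
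\[
(f_i\otimes1)\Theta_\beta(v\otimes1)
=\bigl(\Theta_{\beta-\alpha_i}(K_i^{-1}\otimes f_i)-(K_i\otimes f_i)\Theta_{\beta-\alpha_i}\bigr)(v\otimes1).
\]
The right hand side lies in $h\,\N_+v\otimes\N_-$. This follows from the induction hypothesis, or from $K_i^{\pm1}v\equiv v$ when $\beta=\alpha_i$. Suppose that $\Theta_\beta=h^{-l}\theta$ with $l\ge0$, where $\theta\in\N_+\otimes\N_-$ is non-zero modulo $h$. Then the reduction of $\theta(v\otimes1)$ is killed by all $f_i\otimes1$, which contradicts irreducibility. Thus $\Theta$, and hence $\Theta^{-1}$, is congruent to $1$ modulo series with coefficients in $h\,\N_+\otimes\N_-$.

The last two relations in \eqref{QT} read
\begin{align*}
\sum_a\Delta(x_a)\otimes Y_a&=\sum_{s,t}x_s\otimes K_{\beta_s}x_t\otimes Y_sY_t,\\
\sum_aX_a\otimes\Delta(y_a)&=\sum_{s,t}X_sX_t\otimes y_sK_{-\beta_t}\otimes y_t.
\end{align*}
So the structure constants of the products $Y_sY_t$ and $X_sX_t$ are those of $\Delta(x_a)$ and $\Delta(y_a)$. They lie in $\Oc$ and reduce to those of the classical coproducts. This proves the second sentence of the proposition.

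Next, write \eqref{YBE} as
\[
R_{23}^{-1}R_{12}=R_{13}\,R_{12}R_{23}^{-1}\,R_{13}^{-1}.
\]
Regard $U^\pm$ as the $U^0U^\pm$-module induced from the trivial $U^0$-module, and apply both sides to $1\otimes1\otimes1$ in the weight completion of $U^+\otimes U\otimes U^-$. The left hand side gives $\sum x_t\otimes X_sK_{\beta_t}Y_t\otimes y_s$. On the right hand side, $R_{13}^{\pm1}$ acts on the outer factors with coefficients in $\Oc$, and as the identity modulo $h$. Moreover,
\[
R_{12}R_{23}^{-1}(x_a\otimes1\otimes y_b)=\sum_{s,t}x_tx_a\otimes K_{\beta_t+\beta_a}Y_tX_sK_{\beta_b}\otimes y_sy_b,
\]
where the middle factors lie in $U_\Oc$. Comparing the coefficients of $x_t$ and $y_s$, which are finite sums, we obtain
\[
X_sK_{\beta_t}Y_t\in K_{\beta_t}Y_tX_s+hU_\Oc.
\]
The $K_\lambda$ commute with homogeneous elements up to powers of $q$. Hence $U_\Oc$ is an algebra which is commutative modulo $h$.

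Its reduction is the tensor product of two polynomial algebras and the group algebra of the torsion-free abelian group $\hh$. So it is a domain, and so is its tensor square. The same holds for the completion, as one sees from the terms of lowest degree. \qed

\section{The skew field}
The following construction is a special case of Cohn's embedding theorem for valued rings \cite{Co61}.

\begin{lemma}\label{lem-field}
Let $\Lambda$ be a torsion-free $\Oc$-algebra such that $\bigcap_kh^k\Lambda=0$ and $\overline\Lambda=\Lambda/h\Lambda$ is a commutative domain. Then $\Lambda[h^{-1}]$ embeds in a skew field $D(\Lambda)$, to which all $\Oc$-automorphisms of $\Lambda$ extend.

Let $\Lambda_0\subset\Lambda$ be an $\Oc$-subalgebra such that $\overline\Lambda_0\to\overline\Lambda$ is injective. If the reductions of $z_1,\dots,z_N\in\Lambda$ are linearly independent over $\overline\Lambda_0$, then $z_1,\dots,z_N$ are left linearly independent over the sub-skew field generated by $\Lambda_0$.
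\end{lemma}
In the main text this is applied to $\Lambda=\widehat\A_\Oc$ and $\Lambda_0=\A_\Oc$, with $\widehat\D=D(\Lambda)$.

\medskip\noindent{\em Proof:}
The set $S=\Lambda\setminus h\Lambda$ is multiplicative, and its elements are not zero divisors in $\Lambda/h^k\Lambda$. For $b\in S$ and $a\in\Lambda$ we have $(\mathrm{ad}\,b)^k(a)\in h^k\Lambda$. Expanding this commutator gives $b^ka\in\Lambda b$ and $ab^k\in b\Lambda$ modulo $h^k$. So $S$ is an Ore set in $\Lambda/h^k\Lambda$.

Let $Q_k$ be the localization, and put $Q(\Lambda)=\varprojlim Q_k$. For $l<k$, multiplication by $h^l$ identifies $Q_{k-l}$ with $h^lQ_k$. An element of $Q_k$ is a unit if its image in $Q_1=\Frac\overline\Lambda$ is non-zero. Hence $Q(\Lambda)$ is torsion-free, $Q(\Lambda)/hQ(\Lambda)=\Frac\overline\Lambda$, and every non-zero element is a power of $h$ times a unit. Therefore $D(\Lambda)=Q(\Lambda)[h^{-1}]$ is a skew field containing $\Lambda[h^{-1}]$.

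The construction is functorial for homomorphisms that are injective modulo $h$. This gives the statement on automorphisms and an embedding $D(\Lambda_0)\subset D(\Lambda)$. Take a non-trivial relation $\sum a_kz_k=0$ with $a_k\in D(\Lambda_0)$. After multiplication by a power of $h$, all $a_k$ lie in $Q(\Lambda_0)$ and one of them is a unit. Reducing modulo $h$ and clearing denominators gives a non-trivial relation over $\overline\Lambda_0$. \qed

\end{document}
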